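\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\bP{\mathbf P}
\newcommand\bC{\mathbf C}
\newcommand\bZ{\mathbf Z}
\newcommand\bQ{\mathbf Q}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\Art{\operatorname{Art}}
\newcommand\Sing{\operatorname{Sing}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\SL{\operatorname{SL}}
\newcommand\tV{\widetilde V}
\newcommand\tP{\widetilde{\mathbf P}}

\begin{document}
\title[Oka's conjecture in higher dimensions]
{Hypersurfaces with double points and Oka's conjecture in higher dimensions}
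\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torus type, fundamental group, Alexander polynomial, cuspidal edge}
\subjclass[2020]{14F35, 14J70, 14H30, 32S25}

\begin{abstract}
Oka conjectured that the topology of the complement detects the sextics of
torus type. We prove the corresponding statement in every degree for
irreducible hypersurfaces $V\subset\bP^N$, $N\ge3$, with only double points,
and we classify their groups $\pi_1(\bP^N-V)$. Either the group is cyclic, or
$V$ has an equation $f^2+g^q=0$, or $N=3$ and $V$ is the discriminant of a
triple covering. The proof starts from a theorem on arbitrary singularities:
if all multiplicities of $V$ are less than $N$, then the local fundamental
group at a single point maps onto $\pi_1(\bP^N-V)$.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a complex hypersurface of degree $d$,
\[
V=\{F=0\}\subset\bP^N,\qquad U=\bP^N-V,\qquad G=\pi_1(U).
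\]
Except in \S2, the form $F$ is irreducible. We say that $V$ is of
\emph{torus type} if $F=f^p+g^q$ for some forms $f,g$ and integers $p,q\ge2$.
The \emph{Alexander polynomial} $\Delta(t)$ is the characteristic polynomial
of a meridian acting on $H_1([G,G];\bC)$. The \emph{edge} $Z$ of $V$ is the
union of the components of $\Sing V$ of dimension $N-2$. We say that $V$ has a
\emph{double edge} if every point of $Z$ has multiplicity $2$ on $V$. The edge
may be empty, reducible or singular, the singularity type may vary along it,
and the singular points outside $Z$ are arbitrary.

Zariski \cite{Zariski} found that the group of a sextic with six cusps depends
on the position of the cusps. If they lie on a conic, the curve is of torus type
and $G=\bZ_2*\bZ_3$. Oka \cite{Oka} computed the group of a generic curve of
torus type, and Oka and Pho \cite{OP} classified the singularities of
irreducible sextics of torus type. Oka conjectured that an irreducible sextic
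which is not of torus type has $\Delta=1$, and even that its group is abelian.
Degtyarev \cite{Degtyarev} proved the first assertion and disproved the second
by sextics with only double points. For curves of any degree with nodes and
cusps, Cogolludo-Agust\'in and Libgober \cite{CL} showed that $\Delta\ne1$
gives a relation $h^6F=f^2+g^3$. By Kloosterman \cite{Kloosterman}, the factor
$h$ cannot always be removed, already in degree $12$.

In this paper we show that the picture proposed by Oka becomes correct, in all
degrees, when the dimension is raised. For hypersurfaces with a double edge,
the assertion on $\Delta$ holds for $N\ge3$ and the assertion on $G$ holds for
$N\ge4$. Both bounds are sharp.

The closest earlier results known to us concern coverings. Gaffney and
Lazarsfeld \cite{GL} showed that a covering of $\bP^N$ of degree at most $N+1$
is totally ramified at some point. Lazarsfeld \cite{LazBarth} and Fujita
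\cite{Fujita} showed that a smooth triple covering of $\bP^N$, $N\ge4$, embeds
in a line bundle, so that its discriminant is of torus type. Kulikov
\cite{Kulikov2} bounds the degree of a generic covering whose discriminant has
only cusps in codimension two. In these results a finite covering is given.
Here we determine the whole group, which is not known in advance to have any
non-abelian finite quotient.

In \S2 we prove that $G$ is a quotient of one local group whenever all
multiplicities are less than $N$ (Theorem \ref{local}). In \S3 we state the
classification: for a double edge and $N\ge3$, the group is $\bZ_d$, or the
group of a generic curve $f^2+g^q=0$, or $\bZ_3\rtimes\bZ_d$, and in the last
two cases we obtain the equation of $V$ (Theorem \ref{main}, Corollary
\ref{oka}). The proof fills the rest of the paper. In \S4 we show that a
non-abelian $G$ is a central extension of a triangle group (Proposition
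\ref{triangle}). In \S5 we use the finite quotients of this triangle group to
compute the degree of the edge (Propositions \ref{four} and \ref{dim4}). In
\S6 we derive the torus decomposition from this degree.

\section{Local and global groups}
In this section $V$ is any reduced hypersurface.

\subsection{Local groups}
For $P\in V$, let $B_P$ be a sufficiently small ball centered at $P$, and put
$G_P=\pi_1(B_P-V)$. The maps $G_P\to G$, and $G_{P'}\to G_P$ for $P'$ near
$P$, are defined up to conjugation.

\begin{Lemma}\label{weier}
If $P$ has multiplicity $\mu$, then $G_P$ is generated by $\mu$ meridians. If
$P'$ is close to $P$ and also has multiplicity $\mu$, then $G_{P'}\to G_P$ is
surjective.
\end{Lemma}
\begin{proof}
Choose affine coordinates $(w,x)$, $x=(x_1,\dots,x_{N-1})$, and a neighborhood
$D_1\times D_2\subset B_P$ of $P$ in which $V$ is given by a Weierstrass
polynomial of degree $\mu$ in $w$, with all roots well inside the disc $D_1$.
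The group $\pi_1(D_1\times D_2-V)$ maps onto $G_P$. Over the complement of the
discriminant in $D_2$, the space $D_1\times D_2-V$ is a fiber bundle with a
constant section. This section extends over the contractible set $D_2$. Hence
the $\mu$ meridians in any regular fiber generate the group.

If $P'=(w',x')$ has multiplicity $\mu$, all the roots over $x'$ equal $w'$.
The meridians in a regular fiber near $x'$ can then be taken inside $B_{P'}$.
\end{proof}

The next lemma is a known form of the Lefschetz theorem; compare
\cite{Deligne,FL,Shimada}.

\begin{Lemma}\label{translate}
Let $\iota:\Gamma\to\bP^N$ be a non-constant map from a smooth connected
projective curve. For general $\gamma\in\SL(N+1,\bC)$, put
$\Gamma_\gamma=(\gamma\iota)^{-1}(U)$. Then $\pi_1(\Gamma_\gamma)\to G$ is
surjective.
\end{Lemma}
\begin{proof}
Let $X=\{(\gamma,t);\ \gamma\iota(t)\in U\}$. The map $X\to U$ is a fiber
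bundle with connected fiber, so $\pi_1(X)\to G$ is surjective. The map
$X\to\SL(N+1,\bC)$ is smooth with connected fibers. It misses only those
$\gamma$ with $\gamma\iota(\Gamma)\subset V$. These form a set of codimension
at least $2$, because the group is transitive on pairs of distinct points. By
\cite[Lemma 1.5]{Nori}, the sequence
$\pi_1(\Gamma_\gamma)\to\pi_1(X)\to\pi_1(\SL(N+1,\bC))=1$ is exact.
\end{proof}

\begin{Proposition}\label{curve}
Assume that the multiplicity of $V$ is constant along an irreducible projective
curve $K\subset V$. Then $G_P\to G$ is surjective for every $P\in K$.
\end{Proposition}
\begin{proof}
Let $\widetilde U\to U$ be the universal covering. For $P\in K$, let $\cC_P$
be the set of connected components of the inverse image of $B_P-V$. This is a
transitive $G$-set, and its stabilizers are the conjugates of the image $H_P$
of $G_P$. By Lemma \ref{weier}, the natural map $\cC_{P'}\to\cC_P$ is bijective
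for $P'\in K$ near $P$. So these sets form a covering $\cC\to K$, on which $G$
acts by deck transformations.

Let $\iota:\Gamma\to K$ be the normalization. Take $\gamma$ as in Lemma
\ref{translate} and close to the identity. For $t\in\Gamma_\gamma$, the points
$\iota(t)$ and $\gamma\iota(t)$ lie in a common ball $B_P$ from a fixed finite
family trivializing $\cC$. A point of $\widetilde U$ above $\gamma\iota(t)$
therefore determines an element of $\cC_P=\cC_{\iota(t)}$. By compactness,
this element does not depend on the ball once $\gamma$ is close enough to the
identity. We get a continuous equivariant map
$\Gamma_\gamma\times_U\widetilde U\to\cC$. Its source is connected and its
image contains a whole fiber. Thus $\cC$ is connected.

A deck transformation of a connected covering which has a fixed point is
trivial. Hence all the $H_P$, $P\in K$, are equal to the kernel of the action.
Since $K$ meets every component of $V$, this normal subgroup contains a
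meridian of every component. So it is $G$.
\end{proof}

\subsection{Hypersurfaces of small multiplicity}
The descent in the next proof is modeled on that of Gaffney and Lazarsfeld
\cite{GL}, with the multiplicity of $V$ in place of the local degree of a
covering.

\begin{Theorem}\label{local}
Assume that every point of $V\subset\bP^N$ has multiplicity at most $\mu$, and
that $\mu<N$. Then $G_P\to G$ is surjective for the general point $P$ of some
subvariety of $V$ of dimension at least $N-\mu$. In particular, $G$ is generated
by $\mu$ meridians, whatever the degree of $V$.
\end{Theorem}
\begin{proof}
We construct irreducible varieties $X_1\supset X_2\supset\cdots$ such that
$\dim X_j=N-j$ and $V$ has multiplicity at least $j$ along $X_j$. Let $X_1$ be
a component of $V$. Suppose that $X_j$ is given. Then $j\le\mu$, so
$\dim X_j\ge1$. Let $X'\subset X_j$ be the closed set where the multiplicity
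exceeds its generic value on $X_j$. If $X'$ has a component of codimension one,
take it as $X_{j+1}$.

The process stops at some $j\le\mu$. Then $X'$ is empty or has codimension at
least two in $X_j$. By taking linear sections, we find through every point of
$X_j-X'$ a projective curve in $X_j-X'$. Now apply Proposition \ref{curve}.
\end{proof}

The inequality $\mu<N$ cannot be weakened. For $N+2$ general hyperplanes we have
$\mu=N$ and $G=\bZ^{N+1}$.

\begin{Corollary}
If moreover $V$ is irreducible, then $\Delta(t)$ divides the characteristic
polynomial of the monodromy on $H_1$ of the Milnor fiber at a single point of
$V$.
\end{Corollary}
\begin{proof}
The group of the Milnor fiber at $P$ is the kernel of the linking number
$G_P\to\bZ$. It contains $[G_P,G_P]$ and maps into $[G,G]$. So it maps onto
$[G,G]$ when $G_P\to G$ is surjective.
\end{proof}

For plane curves, Libgober's divisibility theorem \cite{Libgober} involves the
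product over all singular points.

\section{Hypersurfaces with a double edge}
\subsection{List of the groups}
\begin{Theorem}\label{main}
Let $V\subset\bP^N$, $N\ge3$, be an irreducible hypersurface of degree $d$ with
a double edge. Then exactly one of the following holds.
\begin{enumerate}
\item[(I)] $G\cong\bZ_d$.
\item[(II)] There is an odd $q\ge3$ such that $F=f^2+g^q$ and
\[G\cong\langle\xi,\eta\mid\xi^2=\eta^q,\ \xi^{d/q}=1\rangle.\]
\item[(III)] $N=3$ and $G\cong\bZ_3\rtimes\bZ_d$, where a generator of $\bZ_d$
acts by inversion. The form $F$ is the discriminant of a nowhere vanishing
binary cubic form, that is, of a section of $\Sym^3\cE\otimes(\det\cE)^{-1}$
for a vector bundle $\cE$ of rank two on $\bP^3$.
\end{enumerate}
\end{Theorem}

Case (II) occurs for general $f,g$. Case (III) occurs for the tangent surface
of the twisted cubic. Its plane section is the three-cuspidal quartic, whose
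group has order $12$ by \cite{Zariski}.

\begin{Corollary}\label{oka}
For $V$ as in Theorem \ref{main}, the following are equivalent:
\begin{enumerate}
\item $V$ is of torus type;
\item $\Delta(t)\ne1$;
\item $G$ is infinite.
\end{enumerate}
If $N\ge4$, they are also equivalent to $G$ being non-abelian.
\end{Corollary}
\begin{proof}
If $F=f^p+g^q$, the pencil spanned by $f^p$ and $g^q$ has irreducible general
member and gives a surjection $G\to\bZ_p*\bZ_q$. The commutator subgroup of the
target is a non-trivial free group, so $\Delta\ne1$. A finite group has
$\Delta=1$. The other implications follow from Theorem \ref{main}.
\end{proof}

A general hyperplane section of $V$ has the same group, by Zariski's hyperplane
section theorem. It also has a double edge. Indeed, at most two hyperplanes lie
in the tangent cone at a double point, so the hyperplanes which raise the
multiplicity at a point of $Z$ form a family of dimension at most $N-2$. Most
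of the proof will therefore take place in $\bP^3$.

An abelian $G$ equals $H_1(U)=\bZ_d$. \emph{From now on, $V$ is as in Theorem
\ref{main} and $G$ is non-abelian.} Then $Z\ne\emptyset$, since otherwise a
general plane section is smooth. We write $\bar G$ for the quotient of $G$ by
its center.

\subsection{Local normal forms}
For a pair of elements of a group, put
\[\sigma(a,b)=(aba^{-1},a).\]
Note that $\sigma^2$ is conjugation by $ab$. The condition
$\sigma^n(a,b)=(a,b)$ is the relation $aba\cdots=bab\cdots$ with $n$ letters on
each side. Let $\Art(n)$ be the group on $a,b$ defined by this relation.

Let $P\in Z$. Take a line through $P$ which is not in the tangent cone, and
move it slightly so that it meets $V$ in two distinct points near $P$. A
standard basis $(a,b)$ of meridians of these two points, joined to the base
point by a path in $B_P-V$, is called a \emph{geometric pair} at $P$. The lines
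in question form a connected family. Hence two geometric pairs differ by a
simultaneous conjugation and a power of $\sigma$. A geometric pair at a point of
$Z$ near $P$ is also one at $P$.

\begin{Lemma}\label{normal}
For every $P\in Z$, a geometric pair at $P$ generates $G$. There is a locally
constant integer $q\ge3$ on $Z$ such that this pair satisfies the relation of
$\Art(q)$ in $G$, and such that in suitable local coordinates $(y,x)$ at $P$,
\begin{equation}\label{nf}
F=(\text{unit})\cdot\bigl(y^2-u(x)^q\bigr),\qquad u(0)=0.
\end{equation}
\end{Lemma}
\begin{proof}
The point $P$ lies on a projective curve in $Z$. So the first assertion follows
from Lemma \ref{weier} and Proposition \ref{curve}.

Complete the square in the Weierstrass polynomial to get $y^2-h(x)$, and let
$h=\prod h_i^{e_i}$ be the factorization. The braid monodromy around $h_i=0$ is
$\sigma^{e_i}$. By the Zariski--van Kampen theorem, $G_P=\Art(e)$ with
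$e=\gcd(e_i)$. Let $q$ be the least positive integer such that $\sigma^q$
fixes the image of $(a,b)$ in $G$. It does not depend on the geometric pair, so
it is locally constant. It divides $e$, so $h$ is a $q$-th power. Finally
$q\ge3$, because $a$ and $b$ do not commute in $G$.
\end{proof}

Near $P$ we have $\Sing V=Z=\{y=u=0\}$ as sets. The function $u$ need not be
reduced.

\subsection{The normalization}
Let $\nu:S\to V$ be the normalization and let $H$ be the hyperplane class. Let
$\cJ$ be the ideal sheaf generated by $F$ and its partial derivatives. On $S$
we have $(u^{q-1}/y)^2=u^{q-2}$. Thus $u^{q-1}/y$ is holomorphic and vanishes
on $\nu^{-1}(Z)$. It follows that $\cJ\cO_S$ is generated by $y$ near
$\nu^{-1}(Z)$. So the local equations $y=0$ define an effective Cartier divisor
$D$ on $S$ with support $\nu^{-1}(Z)$. Put
\[L=dH-2D.\]

\begin{Lemma}\label{trivial}
The bundle $\cO_S(L)$ is trivial on $D_{\rm red}$. On $D_{\rm red}$, the line
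subbundle of $\nu^*\Omega^1_{\bP^N}$ spanned by $dy$ is isomorphic to
$\cO(D-dH)$.
\end{Lemma}
\begin{proof}
The quotient $dF/y$ is a section of $\nu^*\Omega^1_{\bP^N}(dH-D)$. On
$D_{\rm red}$ it is a nowhere zero multiple of $dy$. This gives the second
assertion. The Hessian of $F$ along $Z$ is a section of
$\Sym^2\Omega^1_{\bP^N}(d)$, and it is a nowhere zero multiple of $dy^2$. The
ratio of $(dF/y)^2$ to the Hessian trivializes $\cO(dH-2D)$ on $D_{\rm red}$.
\end{proof}

We recall two standard facts.
\begin{enumerate}
\item[(a)] If an effective Cartier divisor on a projective variety is ample on
each component of its support, then some multiple of it is base point free
\cite[Example 1.2.30]{LazPos}.
\item[(b)] If $X$ is a normal irreducible variety and $X\to\bP^n$ has image of
dimension at least two, then the inverse image of a general hyperplane is
irreducible and its fundamental group maps onto $\pi_1(X)$
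\cite[Theorem 1.1]{FL}.
\end{enumerate}

\begin{Lemma}\label{surface}
Assume that $N=3$.
\begin{enumerate}
\item $D$ is connected and $D^2>0$. In particular $q$ is constant on $Z$.
\item For each connected open neighborhood $W$ of $D$ in $S$, the set $W-D$ is
connected and $\pi_1(W-D)\to\pi_1(S-D)=\pi_1(V-Z)$ is surjective.
\item $D+L$ is ample.
\item If $L\cdot H=0$, then $\cO(L)$ is trivial on a resolution $\hat S$ of $S$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By Lemma \ref{trivial}, $D\cdot K=\frac d2H\cdot K>0$ for each component
$K$ of $D$. So each connected component of $D$ has positive self-intersection.
By the Hodge index theorem there is only one.

(2) The set $W-D$ is connected because $S$ is normal. The surface $V-Z$ has
isolated hypersurface singularities, so it is normal and equals $S-D$. By (a),
some system $|kD|$ is base point free. A general member close to $kD$ lies in
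$W$. Now apply (b) to $S-D$.

(3) The partial derivatives of $F$ give sections of $\cO((d-1)H-D)$. Their
common zeros are the finitely many points of $\Sing V-Z$. Hence $(d-1)H-D$ is
nef, and $dH-D=D+L$ is ample.

(4) We have $L\cdot D=0$ and $L^2=dL\cdot H=0$. By the Hodge index theorem, $L$
is numerically trivial on $\hat S$, so $\cO(L)$ has a flat unitary connection.
Let $\hat D\subset\hat S$ be the reduced inverse image of $D$. It is a compact
connected curve. On it, $\cO(L)$ has a nowhere zero holomorphic section, which
is flat by the maximum principle. The argument for (2), applied to a regular
neighborhood of $\hat D$, shows that $\pi_1(\hat D)\to\pi_1(\hat S)$ is
surjective. So the monodromy is trivial.
\end{proof}

We call $V$ \emph{balanced} if $L\cdot H^{N-2}=0$. If a general plane section
has singular points $y^2=x^{e_1},\dots,y^2=x^{e_k}$, this means
\[e_1+\dots+e_k=d^2/2.\]
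For a sextic with singularities $A_{3i_1-1},\dots,A_{3i_k-1}$, it is the
relation $\sum i_j=6$ satisfied by the i-vectors of \cite{OP}.

\section{Triangle groups}
In this section $N=3$. Let $m\in\{2,3,\dots,\infty\}$ be the order of a
meridian in $\bar G$. Put
\[
\Lambda=\langle r,s\mid r^q=s^2=1\rangle,\qquad\alpha=rs,\qquad\beta=sr,
\qquad T=\Lambda/\langle\!\langle\alpha^m\rangle\!\rangle,
\]
with $T=\Lambda$ if $m=\infty$. Thus $T$ is the triangle group of type
$(2,q,m)$. We shall construct a principal $T$-covering near $V$ and extend it
to $U$.

A \emph{covering near} a subset $K\subset V$ means a covering of $W-V$, where
$W$ is a neighborhood of $K$ in $\bP^3$ which may be shrunk. Coverings given
compatibly near the points of $K$ glue to a covering near $K$.

\subsection{Pairs of meridians}
In any group, consider the pairs satisfying the relation of $\Art(q)$. The group
$\Lambda$ acts on them from the right by
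\[(a,b)\cdot r=\sigma(a,b),\qquad(a,b)\cdot s=(b,a).\]
This action commutes with group homomorphisms. The elements $\alpha$ and
$\beta$ act on $(a,b)$ as conjugation by $a$ and by $b$. In $\Lambda$ itself,
\begin{equation}\label{conj}
(\alpha,\beta)\cdot\lambda=
(\lambda\alpha\lambda^{-1},\lambda\beta\lambda^{-1}),
\end{equation}
as one checks for $\lambda=r,s$. In particular $a\mapsto\alpha$,
$b\mapsto\beta$ defines a homomorphism $\rho:\Art(q)\to\Lambda$, and $\rho(w)$
acts on $(a,b)$ as conjugation by $w$.

In the free product $\Lambda$, the centralizers of $\alpha$ and $\beta$ are
$\langle\alpha\rangle$ and $\langle\beta\rangle$. They meet trivially, as
$q\ge3$. So (\ref{conj}) gives the following for the standard pair $(a,b)$ of
$\Art(q)$.
\begin{enumerate}
\item[(i)] $\Lambda$ acts freely on the orbit of $(a,b)$. Hence the kernel of
$\rho$ is the center of $\Art(q)$.
\item[(ii)] The pairs in this orbit with first member $a$ form one orbit of
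$\langle\alpha\rangle$.
\end{enumerate}

For $P\in Z$ and a base point in $B_P-V$, impose the relation of $\Art(q)$ on a
geometric pair. The resulting quotient of $G_P$ is isomorphic to $\Art(q)$. It
does not depend on the pair, and it is unchanged when $P$ moves to a nearby
point of $Z$. The geometric pairs in this quotient form one free orbit of
$\Lambda$. Letting the base point vary, we get a principal $\Lambda$-covering
$\cR$ near $Z$, with local monodromy $\rho$. Locally, $\cR$ is the pull-back by
$(y,u)$ of the corresponding covering of $\bC^2-\{y^2=u^q\}$.

If $q$ is even, let $\epsilon:\Lambda\to\bZ_2$ be the map with
$\epsilon(r)=\epsilon(s)=1$.

\begin{Lemma}\label{inner}
For a geometric pair, $\sigma(a,b)$ is conjugate to $(a,b)$ in $G$. If $q$ is
even, the monodromy of $\cR$ is not contained in the kernel of $\epsilon$.
\end{Lemma}
\begin{proof}
If $q$ is odd, then $\sigma=\sigma^{q+1}$ on this pair, and even powers of
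$\sigma$ are conjugations.

Let $q$ be even. Then $V$ has two smooth local branches $y=\pm u^{q/2}$, and
$a,b$ are meridians of different branches. The map $\nu^{-1}(Z)\to Z$ is an
unramified double covering, which is connected by Lemma \ref{surface}. Carry
$(a,b)$ along a loop in $Z$ which exchanges the branches. We get a geometric
pair whose first member is a meridian of the other branch. It is conjugate in
$G_P$ to $\sigma^k(a,b)$ with $k$ odd, and it is conjugate in $G$ to $(a,b)$.
Both assertions follow.
\end{proof}

Let $\cG\to U$ be the covering whose fiber over a base point is the set of pairs
in $\pi_1(U)$ conjugate to $(a,b)$. Since $a,b$ generate $G$, the group $\bar G$
acts simply transitively on a fiber by conjugation. By Lemma \ref{inner}, the
group $\Lambda=\langle r,\alpha\rangle$ also acts on $\cG$, and the two actions
commute. The element $\alpha$ conjugates each pair by its first member. So
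$\Lambda$ acts through $T$, the element $\alpha$ has order exactly $m$ in $T$,
and $\langle\alpha\rangle\subset T$ acts freely on $\cG$. Near $Z$ there is a
natural equivariant map $\cR\to\cG$.

\subsection{Extension to the complement}
For $P\in V-Z$, the group $G_P$ is infinite cyclic and is generated by a
meridian. This holds also at an isolated singular point, because its Milnor fiber
is simply connected \cite{Milnor}. Near $V-Z$, let $\cG^0\subset\cG$ consist of
the pairs whose first member is this local meridian. Define $\cR^0\subset\cR$
in the same way, near those points of $V-Z$ which are close to $Z$. By (ii),
$\cR^0$ is a principal $\langle\alpha\rangle$-covering.

\begin{Proposition}\label{triangle}
The integer $q$ is odd. There is a surjection $\psi:G\to T$ with
$\psi(a)=\alpha$ and $\psi(b)=\beta$, and it induces an isomorphism
$\bar G\cong T$. The corresponding covering $\cT\to U$ equals
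$\cR\times_\Lambda T$ near $Z$. Near $V-Z$ it has a reduction to
$\langle\alpha\rangle$ which extends the one given by $\cR^0$.
\end{Proposition}
\begin{proof}
The local meridian acts on $\cG^0$ through $\langle\alpha\rangle$. So
$\cG^0/\langle\alpha\rangle$ has trivial local monodromy and defines a covering
of $V-Z$. The image of $\cR^0$ is a section of this covering over a punctured
neighborhood of $Z$ in $V$. By Lemma \ref{surface}(2), the section extends over
$V-Z$. Let $\cM\subset\cG^0$ be its inverse image. It is a principal covering
near $V-Z$ with group $\langle\alpha\rangle\subset T$.

Where both are defined, $\cM$ is the quotient of $\cR^0$ by $\alpha^m$ (and
$\cM=\cR^0$ if $m=\infty$). So there we have
\[
\cM\times_{\langle\alpha\rangle}T=\cR^0\times_{\langle\alpha\rangle}T
=\cR\times_\Lambda T.
\]
The outer two coverings thus glue to a principal $T$-covering near $V$. It is
defined on $U_\delta=\{0<|F(z)|<\delta\|z\|^d\}$ for small $\delta$.

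The function $-\log(|F(z)|/\|z\|^d)$ is a strictly plurisubharmonic exhaustion
of the threefold $U$. By Morse theory, $U$ is obtained from $U_\delta$, up to
homotopy, by attaching cells of dimension at least $3$. Hence
$\pi_1(U_\delta)=G$, and our covering extends to a covering $\cT$ of $U$. Its
monodromy $\psi$ sends $a,b$ to $\alpha,\beta$, so
$\psi(G)=\langle\alpha,\beta\rangle$.

If $q$ were even, $\epsilon$ would factor through $T$ and vanish on $\psi(G)$.
This contradicts Lemma \ref{inner}. So $q$ is odd. Since $\alpha\beta=r^2$, the
map $\psi$ is then surjective. For $w\in G$, the element $\psi(w)$ acts on
$(a,b)\in\cG$ as conjugation by $w$. So the kernel of $\psi$ is central. It is
the whole center, because a triangle group of type $(2,q,m)$ with odd $q\ge3$
and $m\ge2$ has trivial center.
\end{proof}

\section{Finite coverings and the degree of the edge}
\subsection{Surfaces}
The use of intersection numbers of the components of a ramification divisor
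goes back to Nori \cite{Nori} and Kulikov \cite{Kulikov}. On a threefold it can
be combined with the Lefschetz theorem for $H^2$.

\begin{Proposition}\label{four}
Assume that $N=3$ and $(q,m)\ne(3,2)$. Then $V$ is balanced.
\end{Proposition}
\begin{proof}
\emph{Step 1. Choice of a finite quotient.}
There is a finite quotient $Q$ of $T$ in which $\langle\alpha\rangle$ has index
$M\ge4$. If $T$ is finite, take $Q=T$. Then $M=q\ge5$ for $m=2$, and
$M=4,6,12,20$ for $(q,m)=(3,3),(3,4),(3,5),(5,3)$. If $T$ is infinite and $m$
is finite, use the residual finiteness of $T$. If $m=\infty$, pass first to the
triangle group of type $(2,q,7)$.

\emph{Step 2. A blow-up.}
Let $\tP\to\bP^3$ be the normalized blow-up of the ideal which is $\cJ^2+(F)$
near $Z$ and trivial elsewhere. Let $E$ be the Cartier divisor on $\tP$ defined
by this ideal. Locally the ideal lies between $(y^2,u^q)$ and
$(y^2,yu^{q-1},u^q)$, which have the same integral closure. Thus
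$\tau=y^2/u^q$ is locally a morphism from $\tP$ to $\bP^1$, finite on the
fibers over $Z$. The strict transform $\tV\sim dH-E$ is given near $E$ by
$\tau=1$. It is finite over $V$, so its normalization is $S$, and
\[E|_S=2D,\qquad\tV|_S=L.\]
By Lemma \ref{trivial}, $\tV$ has degree zero on every curve in $\tV\cap E$.
In particular $\tV$ is nef on $E$.

\emph{Step 3. The covering.}
Let $Y\to\tP$ be the normal finite Galois covering defined by $G\to Q$. We use
the same letters for divisors and their pull-backs to $Y$. Near $\tV-E$ the
covering has a reduction to $\langle\alpha\rangle$, by Proposition
\ref{triangle}. The region
\[\{u\ne0,\ 0<|y^2/u^q-1|<1\}\subset\bC^2\]
is a punctured disc bundle over the smooth part of $y^2=u^q$. So $\cR^0$ extends
over this region. Pulling back by $(y,u)$, we see that the reduction is defined
on the complement of $\tV\cup E$ in a neighborhood of all of $\tV$. Hence on
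$Y$,
\[\tV=V_1+\dots+V_M,\]
where the $V_j$ are effective Cartier divisors with \emph{disjoint} supports,
permuted transitively by $Q$.

Let $E'$ be a component of the inverse image of $E$. It lies over a component of
$Z$. At a general point of that component, $V$ is the product of a disc and a
curve $y^2=x^e$, and $\tP$ is the product of a disc and a weighted blow-up. The
weighted $\bC^*$-action shows that the local group is generated by loops close
to any Zariski open part of the exceptional curve. The local group maps onto
$Q$, so $E'$ is invariant under $Q$.

On $E'$, the divisors $V_j$ are non-zero and pairwise disjoint. By Step 2 they
have self-intersection zero. By the Hodge index theorem they are numerically
proportional. They have the same degree with respect to a $Q$-invariant ample
class. Therefore
\begin{equation}\label{equal}
V_j|_{E'}\equiv\tfrac1M\tV|_{E'}\qquad(j=1,\dots,M).
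\end{equation}

\emph{Step 4. A divisor with ample normal bundle.}
By Lemma \ref{surface}(3), we can choose a rational number $0<c<1/2$ such that
$L+2cD$ is ample on $S$. Since $M\ge4$, the number $c'=(M-2)/M-c$ is positive.
Put
\[A=V_3+\dots+V_M+cE,\qquad R=V_1-V_2.\]
On the support of $V_j$, $j\ge3$, the class $A$ is the pull-back of
$(\tV+cE)|_{\tV}$, which is ample. On $E'$, (\ref{equal}) gives
$A\equiv cdH+c'\tV$. This is ample there, because $\tV$ is nef on $E$ and
$H+\delta\tV$ is ample on $\tP$ for small $\delta>0$. By (a), some system
$|kA|$ is base point free, and $A^3>0$. Let $\varphi$ be the morphism it
defines.

The union of the positive dimensional fibers of $\varphi$ is closed and disjoint
from $A$. It contains no surface. Indeed, every surface in $\bP^3$ meets $Z$,
and the support of $A$ contains the inverse image of $Z$. So there is a smooth
open set $Y^0\subset Y$, with complement of codimension at least two, on which
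$\varphi$ has finite fibers.

\emph{Step 5. $R$ is numerically trivial.}
By disjointness and (\ref{equal}), $R$ is numerically trivial on each component
of $A$. Let $\Sigma\in|kA|$ be general. It is irreducible, and
\[
R^2\cdot\Sigma=R\cdot A\cdot\Sigma=0,\qquad A^2\cdot\Sigma>0.
\]
By the Hodge index theorem, $R$ is numerically trivial on a resolution of
$\Sigma$. So its class in $H^2(\Sigma\cap Y^0;\bQ)$ is zero.

By the Lefschetz theorem of Goresky and MacPherson \cite[Part II, 1.2]{GM}, for
a morphism with finite fibers from a smooth connected threefold to a projective
space, the inclusion of the inverse image of a general hyperplane is
$2$-connected. Hence $H^2(Y^0;\bQ)\to H^2(\Sigma\cap Y^0;\bQ)$ is injective,
and $R$ has class zero on $Y^0$.

Take a resolution of $Y$ which is an isomorphism over $Y^0$. The pull-back of
$R$ is then homologous to a rational combination of exceptional divisors. This
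combination has degree zero on all contracted curves, so it is zero by the
negativity lemma \cite[Lemma 3.39]{KM}. Thus $R\equiv0$, and
\[
0=R\cdot V_1\cdot H=V_1^2\cdot H=\frac{|Q|}{M}\,L\cdot H.\qedhere
\]
\end{proof}

\begin{Remark}
The proof uses the geometry of $\bP^3$ through Lemma \ref{surface}(3). Some such
input is necessary. The Fano threefolds of Mukai and Umemura \cite{MU} contain
surfaces with a cuspidal edge whose complements have binary polyhedral
fundamental groups.
\end{Remark}

\subsection{Threefolds}
\begin{Proposition}\label{dim4}
If $N=4$, then $V$ is balanced.
\end{Proposition}
\begin{proof}
Any two surfaces in $\bP^4$ meet, so $q$ is constant on $Z$. We claim that the
local ideals $I=(y,u)$ glue. In fact $I$ consists of the functions whose
pull-back to $S$ vanishes on the divisor $(2/q)D$, that is, is divisible by
$u$. To see this, note that $(y/u)^2=u^{q-2}$ on $S$. Modulo $F$, every
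function has the form $c_0(x)+c_1(x)y$. If $c_0/u$ is holomorphic on $S$, it is
integral over $\bC\{x\}$ and hence lies in $\bC\{x\}$. This proves the claim.

So $I$ defines a local complete intersection surface $Z'\subset\bP^4$. Let
$\cN$ be its normal bundle. On $D_{\rm red}$, the bundle $\nu^*\cN^\vee$ maps
onto $\cO(-(2/q)D)$, with kernel spanned by $y$. By Lemma \ref{trivial}, this
kernel is $\cO(D-dH)$, and $D\equiv\frac d2H$ on $D_{\rm red}$. Thus the Chern
roots of $\nu^*\cN$ are numerically $\frac d2H$ and $\frac dqH$. The
self-intersection formula gives
\[(\deg Z')^2=\int_{Z'}c_2(\cN)=\frac{d^2}{2q}\deg Z'.\]
In a general plane, the local intersection number of $y$ with $y^2-u^q$ is $q$
times that of $y$ with $u$. Hence $D\cdot H^2=q\deg Z'=d^2/2$, and
$L\cdot H^2=0$.
\end{proof}

\section{Torus decompositions and triple coverings}
\subsection{Plane sections}
\begin{Proposition}\label{pencil}
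Assume that $N=3$ and that $V$ is balanced. Then $m=\infty$, the restriction of
$F$ to a general plane has the form $f^2+g^q$, and $G$ is the group in
{\rm(II)}.
\end{Proposition}
\begin{proof}
Let $\Pi$ be a general plane and $C=V\cap\Pi$. At each singular point
$y^2=x^e$ of $C$, make the normalized blow-up of $(y^2,x^e)$. Let $X$ be the
minimal resolution of the resulting surface. The strict transform $\widetilde C$
is smooth and transverse to the exceptional curves. It is a hyperplane section
of $S$, and its normal bundle in $X$ is the restriction of $\cO(L)$. This
bundle is trivial by Lemma \ref{surface}(4). As $H^1(X,\cO_X)=0$, the system
$|\widetilde C|$ is a base point free pencil. It comes from a pencil of plane
curves of degree $d$ containing $C$.

Consider the induced map $\Pi-C\to\bC$, with general fiber $\Phi$. Let
$n_1,\dots,n_k\ge2$ be the multiplicities of its multiple fibers, each being
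the greatest common divisor of the multiplicities of the components. We have the
orbifold exact sequence (see \cite{Nori,CKO})
\[
\pi_1(\Phi)\to G\to\bZ_{n_1}*\dots*\bZ_{n_k}\to1,
\]
in which a meridian of $C$ goes to the product of the generators or its inverse.

Near $\widetilde C$, the pencil is a trivial fibration, compatibly with the
exceptional curves. So the image of $\pi_1(\Phi)$ commutes with some meridian.
Its centralizer is a normal subgroup containing a meridian, so the image is
central. Since $G$ is non-abelian, $k\ge2$. The free product then has trivial
center and equals $\bar G$, and the meridian has infinite order in it. Thus
$m=\infty$ and $\bar G\cong\bZ_2*\bZ_q$ by Proposition \ref{triangle}. It
follows that $k=2$ and $\{n_1,n_2\}=\{2,q\}$. The pencil is therefore spanned
by a square and a $q$-th power.

The composition $\Art(q)\to G\to\Lambda$ is $\rho$. By (i), the kernel of
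$\Art(q)\to G$ is central. For odd $q$, we have
$\Art(q)=\langle\xi,\eta\mid\xi^2=\eta^q\rangle$, and the center is generated
by $\xi^2=(ab)^q$. So $G=\Art(q)/\langle\xi^{2j}\rangle$ for some $j\ge0$.
Comparing abelianizations gives $2qj=d$.
\end{proof}

The base points of this pencil are exactly the singular points of $C$. So $C$ is
tame in the sense of \cite{OP}.

\begin{Lemma}\label{lift}
Let $F$ be a reduced form of degree $d$ on $\bP^N$ and let $q\ge3$. If the
restriction of $F$ to a general plane has the form $f^2+g^q$, then so does $F$.
\end{Lemma}
\begin{proof}
Take homogeneous coordinates $(x_0,x_1,z)$ such that $\ell=\{z=0\}$ is a
general line. Let $F|_\ell=f_0^2+g_0^q$. The binary forms $f_0,g_0$ are
coprime, as $F|_\ell$ is square free. For $i\ge0$, consider the linear map
\[\lambda_i(f',g')=2f_0f'+qg_0^{q-1}g'\]
on binary forms of degrees $d/2-i$ and $d/q-i$. It is injective: on the kernel,
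$f_0$ divides $g'$, which has smaller degree.

The case $i=0$ shows that $F|_\ell$ has only finitely many decompositions. So
one of them, say $(f_0,g_0)$, extends to a Zariski dense set of planes through
$\ell$. Fix a left inverse of each $\lambda_i$. Define $(f_i,g_i)$ recursively
by applying it to the part of degree $i$ in $z$ of
\[F-(f_0+\dots+f_{i-1})^2-(g_0+\dots+g_{i-1})^q.\]
Put $f=\sum f_i$ and $g=\sum g_i$. These are forms of degrees $d/2$ and $d/q$.
By induction on $i$, a decomposition on a plane through $\ell$ which extends
$(f_0,g_0)$ must be the restriction of $(f,g)$. Hence $F-f^2-g^q$ vanishes on
a dense set.
\end{proof}

\subsection{Triple coverings}
\begin{Proposition}\label{triple}
If $N=3$ and $(q,m)=(3,2)$, then {\rm(III)} holds.
\end{Proposition}
\begin{proof}
The element $a^2$ is central and conjugate to $b^2$, so $a^2=b^2$. Put
$t=ab^{-1}\ne1$. Using $aba=bab$ we get $t^3=1$ and $ata^{-1}=t^{-1}$. So
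$[G,G]=\langle t\rangle\cong\bZ_3$. The element $a^d$ lies in
$\langle t\rangle$ and commutes with $a$, so it is trivial. Thus
$G\cong\bZ_3\rtimes\bZ_d$.

Here $T$ is the symmetric group on three letters. Let $X\to\bP^3$ be the normal
triple covering extending $\cT/\langle\alpha\rangle$. Near a point of $Z$, it
is given by $z^3-3uz-2y=0$, which is smooth because $y$ is a coordinate. Near a
point of $V-Z$, it is the disjoint union of one sheet and the double covering
$z^2=F$. So the covering is flat and Gorenstein, and its discriminant is $F$.
By Casnati and Ekedahl \cite{CE}, such a covering is the zero scheme, in a
$\bP^1$-bundle $\bP(\cE)$, of a nowhere vanishing section of
$\Sym^3\cE\otimes(\det\cE)^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume that $G$ is non-abelian. Let $N=3$. If $(q,m)=(3,2)$, Proposition
\ref{triple} gives (III). Otherwise $V$ is balanced by Proposition \ref{four},
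and Proposition \ref{pencil} and Lemma \ref{lift} give (II).

Let $N\ge4$. Apply Proposition \ref{dim4} to a general section in $\bP^4$. It
shows that a general section in $\bP^3$ is balanced. By Proposition
\ref{pencil}, $G$ is the group in (II), and a general plane section has an
equation $f^2+g^q=0$, where $q$ is determined by $\bar G$. Lemma \ref{lift}
gives (II).

The three cases exclude each other, as the following table shows.\qed

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $N$ & Equation & $\bar G$ & $|G|$\\ \hline
(I) & $\ge3$ & & $1$ & $d$\\
(II) & $\ge3$ & $f^2+g^q$ & $\bZ_2*\bZ_q$ & $\infty$\\
(III) & $3$ & discriminant of a binary cubic & $S_3$ & $3d$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{CE} G. Casnati and T. Ekedahl. Covers of algebraic varieties I.
\emph{J. Algebraic Geom.} 5 (1996).
\bibitem{CKO} F. Catanese, J. Keum and K. Oguiso. Some remarks on the universal
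cover of an open K3 surface. \emph{Math. Ann.} 325 (2003).
\bibitem{CL} J. I. Cogolludo-Agust\'in and A. Libgober. Mordell--Weil groups of
elliptic threefolds and the Alexander module of plane curves.
\emph{J. Reine Angew. Math.} 697 (2014).
\bibitem{Degtyarev} A. Degtyarev. Oka's conjecture on irreducible plane sextics.
\emph{J. London Math. Soc.} 78 (2008); II, \emph{J. Knot Theory Ramifications}
18 (2009).
\bibitem{Deligne} P. Deligne. Le groupe fondamental du compl\'ement d'une courbe
plane n'ayant que des points doubles ordinaires est ab\'elien.
\emph{S\'eminaire Bourbaki}, exp. 543 (1979/80).
\bibitem{Fujita} T. Fujita. Triple covers by smooth manifolds.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 35 (1988).
\bibitem{FL} W. Fulton and R. Lazarsfeld. Connectivity and its applications in
algebraic geometry. In \emph{Lecture Notes in Math.} 862, Springer, 1981.
\bibitem{GL} T. Gaffney and R. Lazarsfeld. On the ramification of branched
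coverings of $\bP^n$. \emph{Invent. Math.} 59 (1980).
\bibitem{GM} M. Goresky and R. MacPherson. \emph{Stratified Morse theory}.
Springer, 1988.
\bibitem{Kloosterman} R. Kloosterman. Mordell--Weil lattices and toric
decompositions of plane curves. \emph{Math. Ann.} 367 (2017).
\bibitem{KM} J. Koll\'ar and S. Mori. \emph{Birational geometry of algebraic
varieties}. Cambridge Univ. Press, 1998.
\bibitem{Kulikov} Vik. S. Kulikov. On Chisini's conjecture.
\emph{Izv. Math.} 63 (1999).
\bibitem{Kulikov2} Vik. S. Kulikov. On finite covers of projective spaces,
generic outside of codimension three. arXiv:2610.36908.
\bibitem{LazBarth} R. Lazarsfeld. A Barth-type theorem for branched coverings of
projective space. \emph{Math. Ann.} 249 (1980).
\bibitem{LazPos} R. Lazarsfeld. \emph{Positivity in algebraic geometry I}.
Springer, 2004.
\bibitem{Libgober} A. Libgober. Alexander polynomial of plane algebraic curves
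and cyclic multiple planes. \emph{Duke Math. J.} 49 (1982).
\bibitem{Milnor} J. Milnor. \emph{Singular points of complex hypersurfaces}.
Princeton Univ. Press, 1968.
\bibitem{MU} S. Mukai and H. Umemura. Minimal rational threefolds.
In \emph{Lecture Notes in Math.} 1016, Springer, 1983.
\bibitem{Nori} M. V. Nori. Zariski's conjecture and related problems.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983).
\bibitem{Oka} M. Oka. Some plane curves whose complements have non-abelian
fundamental groups. \emph{Math. Ann.} 218 (1975).
\bibitem{OP} M. Oka and D. T. Pho. Classification of sextics of torus type.
\emph{Tokyo J. Math.} 25 (2002).
\bibitem{Shimada} I. Shimada. Fundamental groups of complements to
hypersurfaces. \emph{RIMS K\^oky\^uroku} 1033 (1998).
\bibitem{Zariski} O. Zariski. On the problem of existence of algebraic functions
of two variables possessing a given branch curve. \emph{Amer. J. Math.} 51
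(1929).
\end{thebibliography}
\end{document}
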